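\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\N}{\mathcal{N}(0,1)}
\newcommand{\pto}{\to_{\mathbb{P}}}
\newcommand{\dto}{\to_{\mathrm{d}}}

\begin{document}

\title{\textbf{Characteristic-Sorted Portfolios:\\ Necessary and Sufficient Conditions for Inference}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inference from portfolio sorts is known to be valid when the number of portfolios $J$ grows at a suitable rate with the number of assets $n$ and dates $T$. We find rate conditions that are both necessary and sufficient, for any number of sorting characteristics, with estimated breakpoints, linear controls and any degree of persistence in the characteristics. They are weaker than the known sufficient conditions, by polynomial factors in leading cases. The reason is that sampling error in the breakpoints removes bias: once $J$ exceeds $\sqrt n$, the leading bias of a single sort decays exponentially in $J^2/n$. This gives a sharp threshold of order $\sqrt{n\log n}$ for the number of portfolios. We also give conditions under which sorting attains the minimax rate for twice differentiable expected returns.
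\end{abstract}

\noindent\textbf{Keywords}: Portfolio sorts, partitioning, sample quantiles, Fama--MacBeth standard errors.

\noindent\textbf{JEL Classification}: C12, C14, G12

\section{Introduction}

Much of the evidence on the cross-section of expected returns comes from sorting assets on a characteristic and averaging the portfolio returns over time. Cattaneo, Crump, Farrell and Schaumburg (2020), henceforth CCFS, showed that this is a nonparametric regression with the number of portfolios as its tuning parameter. Their main theorem establishes asymptotic normality for a sort on $d$ characteristics, each cut into $J$ groups, provided that
\begin{equation}\label{eq:ccfs}
\frac{J^d\log(\max(J^d,T))\log n}{n}\to0,\qquad \frac{nT}{J^{d+2}}\to0,\qquad\text{and, with controls,}\quad \frac Tn\to0 .
\end{equation}
These conditions are sufficient. They leave open when the usual $t$-test fails, and how few portfolios one can use.

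We answer both questions. Our main result characterizes the growth rates of $n$, $T$ and $J$ under which the $t$-statistic is asymptotically standard normal throughout a class of return models. The characterization is the same for the infeasible, plug-in and Fama and MacBeth (1973) standard errors. It covers every $J$ that leaves at least two assets per portfolio on average. The last condition in \eqref{eq:ccfs} is not needed, and neither are the logarithms in the first if dates with an empty portfolio are skipped. The middle condition cannot be weakened when $d\ge2$ or when characteristics may be permanent. For a single sort on a characteristic that changes over time, it can be far too strong.

The gain comes from estimating the breakpoints. A sample quantile moves by about $n^{-1/2}$ from one cross-section to another. When portfolios are narrower than this, the position of a given characteristic value within its portfolio is nearly uniform, and averaging over time cancels the first-order bias. We compute the size of this effect for every $J$. The same formula shows that movements in the cross-sectional distribution of the characteristics have a similar effect in any dimension.

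The closest work is CCFS, whose model, estimator and standard errors we adopt. Cattaneo, Crump, Feng and Wang (2026) develop the theory for sorts on estimated betas. Cattaneo and Farrell (2013), Cattaneo, Farrell and Feng (2020) and Cattaneo, Crump, Farrell and Feng (2024) study partitioning estimators in one cross-section, where there is no averaging over partitions. That averaging shifted partitions raises the order of the bias is an old idea. It underlies the averaged shifted histogram of Scott (1985) and the analyses of purely random forests by Arlot and Genuer (2014) and Mourtada, Ga\"iffas and Scornet (2020). There the shifts are imposed independently of the data. Here they are generated by the data, as in the account of bagging by B\"uhlmann and Yu (2002), and they may be too small to cancel the bias. We measure the cancellation with the Fourier method of quantization theory (Widrow and Koll\'ar, 2008). Chang, Lin and Wang (2017) study averages of local estimators over independent samples under first-order smoothness, and we borrow their device of skipping samples with no nearby observation.

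Section 2 describes the results for a single sort. Section 3 sets out the general model. Section 4 gives the necessary and sufficient conditions, and Section 5 gives the bias expansion and its consequences for choosing $J$. Section 6 concludes. Proofs are in the Appendix.

\section{Motivation and Overview of Results}

Suppose that $R_{it}=\mu(z_{it})+\varepsilon_{it}$, where the scalar characteristic $z_{it}$ has distribution function $F$ and density $f$. At each date we sort the $n$ assets into $J$ portfolios by sample quantiles and record the return on the portfolio that covers a fixed value $z$. The estimator $\hat\mu(z)$ is the time average of these returns, and its variance is of order $J/(nT)$.

Let $u=F(z)$. With known quantiles, the percentile at the center of the portfolio would exceed $u$ by $J^{-1}(\frac12-\{Ju\})$, where $\{\cdot\}$ is the fractional part. This sawtooth is the bias of order $1/J$ behind the middle condition in \eqref{eq:ccfs}. With estimated quantiles, the portfolio is determined by the number of assets below $z$, which is binomial. The sawtooth is then smoothed by approximately Gaussian noise, and its amplitude is multiplied by about
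\begin{equation}\label{eq:damp}
\exp\{-2\pi^2u(1-u)J^2/n\}.
\end{equation}
For $n=4000$ and $u=0.025$, this factor is $0.99$ at $J=10$, $0.74$ at $J=50$ and $0.008$ at $J=200$.

Two smaller biases remain. One is of order $J^{-2}$ and comes from curvature. The other is about $-\mu'(z)/(2nf(z))$. It arises because portfolios are closed on the left, so that a value of $z$ in the gap between two portfolios is always assigned to the lower one. Holding half of each portfolio on such dates removes this term. We call this the \emph{split rule}, and the convention of CCFS the \emph{standard rule}.

To illustrate, let $T\asymp n$ and let the cross-sections be weakly dependent. Conditions \eqref{eq:ccfs} require $J/n^{2/3}\to\infty$ and do not allow controls. We show that, with or without controls, $J\sim\sqrt{\gamma n\log n}$ gives valid inference if and only if $\gamma\ge1/(8\pi^2u(1-u))$. The confidence interval is then shorter by a factor of about $n^{1/12}$. Table 1 compares the lengths of panel that can be handled.

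\begin{table}[h]
\centering\small
\caption{Values of $T$ for which some choice of $J$ gives valid inference}
\begin{tabular}{lll}
\toprule
Setting & Conditions \eqref{eq:ccfs} & This paper\\
\midrule
$d=1$, controls, standard rule & $o(n)$ & $o(n^2)$, sharp\\
$d=1$, no controls, standard rule & $n^2$ up to logarithms & $o(n^2)$, sharp\\
$d=1$, split rule, bounded persistence & not covered & $o(n^4)$, sharp\\
$d\ge2$ & $n^{2/d}$ up to logarithms & $o(n^{2/d})$, sharp\\
$d\ge2$, bounded persistence, moving percentiles & $n^{2/d}$ up to logarithms & $n^{4/d}$ up to logarithms\\
\bottomrule
\end{tabular}
\end{table}

\section{General Asset Returns Model and Sorting Estimator}

Returns follow the partially linear model of CCFS,
\[
R_{it}=\mu(z_{it})+x_{it}'\beta_t+\varepsilon_{it},\qquad i=1,\dots,n_t,\quad t=1,\dots,T,
\]
with characteristics $z_{it}\in[0,1]^d$ and controls $x_{it}\in\mathbb R^{d_x}$. We fix an interior point $z$. Let $\mathcal F$ be generated by the path of the common factors. Let $\mathcal G_t$ be generated by $\mathcal F$, all variables dated before $t$, and the characteristics and controls at date $t$. Fix constants $L\ge1$, $\phi\in(0,2]$ and $v\in(0,1/4)$.

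\begin{assumption}[Data Generating Process]\label{as:dgp}
Conditional on $\mathcal F$, the $\beta_t$ are non-random and the following hold for each $t$.
\begin{enumerate}
\item[(a)] Given $\mathcal G_t$, the $\varepsilon_{it}$ are independent over $i$, with mean zero, variances $\sigma_{it}^2\in[1/L,L]$, and absolute moments of order $2+\phi$ at most $L$.
\item[(b)] The vectors $(z_{it},x_{it},\sigma_{it}^2)$ are i.i.d.\ over $i$.
\item[(c)] $z_{it}$ has a density $f_t$ with values in $[1/L,L]$. The functions $f_t$ and $\bar\sigma_t^2(y)=\E[\sigma_{it}^2|z_{it}=y]$ are $L$-Lipschitz. The first and second derivatives of $\mu$ are bounded by $L$.
\item[(d)] The percentiles $u_{\ell t}=\P(z_{it,\ell}\le z_\ell)$, $\ell=1,\dots,d$, satisfy $u_{\ell t}(1-u_{\ell t})\ge v$.
\item[(e)] $0\le d_x\le L$. If $d_x\ge1$, then $h_t(y)=\E[x_{it}|z_{it}=y]$ is $L$-Lipschitz, $\E[e^{|x_{it}|^2/L}|z_{it}]\le2$, and $\Sigma_t(y)=\V(x_{it}|z_{it}=y)$ satisfies $\E\Sigma_t(z_{it})\succeq I/L$.
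\end{enumerate}
\end{assumption}

Characteristics, controls and volatilities may depend on past returns, so momentum and stochastic volatility are allowed. Part (d) follows from (c) for some $v>0$, and serves only to name that constant.

\begin{assumption}[Panel Structure]\label{as:panel}
The number of assets $n_t$ and the number $J_t$ of groups per characteristic satisfy $n/L\le n_t\le n$, $J\le J_t\le LJ$ and $J_t^d\le n_t/2$. If $d_x\ge1$, also $J_t^d\le n_t/(4L^2)$.
\end{assumption}

We also need a measure of dependence over time. Call $\mathcal D_t=(z_{it},x_{it},\sigma_{it}^2)_{i\le n_t}$ the design at date $t$. The designs have \emph{persistence at most} $\tau\in[1,T]$ if, conditional on $\mathcal F$,
\begin{equation}\label{eq:tau}
\V\Big(\sum_t g_t(\mathcal D_t)\Big)\le\tau\sum_t\V\big(g_t(\mathcal D_t)\big)\qquad\text{for all square-integrable }g_t .
\end{equation}
This is not a restriction, because \eqref{eq:tau} always holds with $\tau=T$. Independent designs have $\tau=1$. Suppose asset histories are independent given $\mathcal F$, and $\rho_{st}$ bounds the maximal correlation between one asset's design variables at dates $s$ and $t$. Then $\tau=\max_s\sum_t\rho_{st}$ will do, since the maximal correlation for independent pairs is the largest of the individual ones (Witsenhausen, 1975).

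At date $t$, each coordinate is cut at its order statistics of ranks $\lfloor jn_t/J_t\rfloor$, $j=1,\dots,J_t-1$. The intervals are closed on the left, and the extreme ones extend to $0$ and $1$. Portfolios are products of these intervals. Under the standard rule, the weights $\omega_{it}$ are the equal weights on the portfolio that covers $z$, and are zero if it is empty. The split rule is defined for $d=1$. It averages the equal weights on the portfolio of the nearest asset below $z$ and those on the portfolio of the nearest asset above $z$, using just one if the other does not exist. Set $\chi=1$ for the standard rule and $\chi=0$ for the split rule.

Let $\hat\beta_t$ be the least squares coefficient on $x_{it}$ in the regression of $R_{it}$ on $x_{it}$ and the portfolio dummies. Let $\I_t$ indicate that $\hat\beta_t$ is unique and the portfolio held is not empty, and put $\hat T=\sum_t\I_t$. The estimator is
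\[
\hat\mu(z)=\frac1{\hat T}\sum_t\I_t\hat\mu_t(z),\qquad \hat\mu_t(z)=\sum_i\omega_{it}(R_{it}-x_{it}'\hat\beta_t).
\]
CCFS record a zero on dates with $\I_t=0$, whereas we skip them. Under \eqref{eq:ccfs} there are no such dates, with probability approaching one, and the two estimators coincide.

\section{First-order Asymptotic Theory}

With $\hat\varepsilon_{it}=R_{it}-\hat\mu(z)-x_{it}'\hat\beta_t$, the infeasible, Fama--MacBeth and plug-in variances are
\[
V=\frac1{\hat T^2}\sum_{t,i}\I_t\omega_{it}^2\sigma_{it}^2,\qquad
\hat V_{\tt FM}=\frac1{\hat T^2}\sum_t\I_t(\hat\mu_t(z)-\hat\mu(z))^2,\qquad
\hat V_{\tt PI}=\frac1{\hat T^2}\sum_{t,i}\I_t\omega_{it}^2\hat\varepsilon_{it}^2 .
\]
Consider sequences $n,T,J\to\infty$ and $\tau\in[1,T]$ with $J^d\le n/2$. A sequence of models is \emph{admissible} if it satisfies Assumptions \ref{as:dgp} and \ref{as:panel} and has persistence at most $\tau$. Define
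\[
\Delta=\frac{nT}{J^d}\left[\frac1{J^2}\Big(\frac\tau T+e^{-4\pi^2vJ^2/n}\Big)+\frac1{J^4}+\frac\chi{n^2}\right].
\]

\begin{theorem}[Asymptotic Distribution]\label{thm:main}
Let $L$ be large enough, given $z$, $v$ and $d$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Delta\to0$ and $nT/(J^d\tau)\to\infty$.
\item[(ii)] $V^{-1/2}(\hat\mu(z)-\mu(z))\dto\N$ for every admissible sequence.
\item[(iii)] $\hat V_{\tt FM}^{-1/2}(\hat\mu(z)-\mu(z))\dto\N$ for every admissible sequence.
\item[(iv)] $\hat V_{\tt PI}^{-1/2}(\hat\mu(z)-\mu(z))\dto\N$ for every admissible sequence.
\end{enumerate}
When they hold, $V\asymp_\P J^d/(nT)$, $\hat V_{\tt FM}/V\pto1$ and $\hat V_{\tt PI}/V\pto1$.
\end{theorem}

The four terms of $\Delta$ are squared errors divided by the order of the variance. They correspond to the random part of the bias, the smoothed sawtooth, curvature, and the left-closed convention. The second condition in (i) makes $V$ settle down. It holds if either the number of assets per portfolio or $T/\tau$ diverges.

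We always have $\Delta\le4nT/J^{d+2}$ and $nT/(J^d\tau)\ge n/J^d$, so \eqref{eq:ccfs} implies (i). With no information on persistence, $\tau=T$ and (i) becomes
\[
J^d/n\to0\qquad\text{and}\qquad nT/J^{d+2}\to0 .
\]
For $d=1$ and bounded persistence, (i) becomes
\[
\frac{nT}{J^3}e^{-4\pi^2vJ^2/n}\to0,\qquad\frac{nT}{J^5}\to0,\qquad\text{and, under the standard rule,}\quad\frac T{nJ}\to0 .
\]
For $d\ge2$ the exponential is bounded away from zero, so $\Delta\asymp nT/J^{d+2}$. Taking $n/J^d$ to diverge slowly gives the first four rows of Table 1. The standard errors need only $2+\phi$ moments, where CCFS use more than four.

The usual high-minus-low test follows.

\begin{corollary}\label{cor:hl}
Let $z_H\ne z_L$ be interior points at which Assumption \ref{as:dgp}(d) holds, and suppose (i). For every admissible sequence, and for $\hat V=\hat V_{\tt FM}$ or $\hat V_{\tt PI}$,
\[
\frac{[\hat\mu(z_H)-\hat\mu(z_L)]-[\mu(z_H)-\mu(z_L)]}{\sqrt{\hat V(z_H)+\hat V(z_L)}}\dto\N .
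\]
\end{corollary}

\begin{remark}[Comparison of Assumptions]
Assumption \ref{as:dgp} is more explicit than Assumption 1 of CCFS, which describes one date at a time. Some condition across dates is needed, since one could otherwise repeat a single cross-section $T$ times. Ours is the martingale condition (a), with conditioning on the whole factor path. We also take the controls to be conditionally sub-Gaussian, and $f_t$ and $\bar\sigma_t^2$ to be Lipschitz. When $nT/J^{d+2}\to0$, the proof uses only equicontinuity of these two functions. In that case it also applies to boundary points under the standard rule, because the crude bound $1/J$ on the bias suffices.
\end{remark}

\begin{remark}[Persistent Controls]
Under the standard rule with $J^d/n\to0$, sufficiency uses \eqref{eq:tau} only for functions of the sorting characteristics. The term due to the controls can then be bounded in mean square (Lemma \ref{lem:controls}). Permanent controls, such as industry dummies, and permanent differences in volatility therefore cost nothing.
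\end{remark}

\section{Bias Expansions and Practical Guidance}

Theorem \ref{thm:main} concerns the least favorable model in a class. We now describe the bias of a given model. For $\lambda>0$ and $Z\sim\N$, define the smoothed sawtooth
\[
\psi(x,\lambda)=\E\big[\tfrac12-\{x+\sqrt\lambda Z\}\big]=\sum_{l\ge1}\frac{\sin(2\pi lx)}{\pi l}e^{-2\pi^2l^2\lambda}.
\]
The first form gives $|\psi|\le1/2$, and the two together give $|\psi(x,\lambda)|\le Ce^{-2\pi^2\lambda}$. With $f_{\ell t}$ the marginal densities, put
\[
\mathcal B=\frac1T\sum_{t=1}^T\sum_{\ell=1}^d\frac{\partial_\ell\mu(z)}{f_{\ell t}(z_\ell)}\left[\frac1{J_t}\psi\Big(J_tu_{\ell t},\,u_{\ell t}(1-u_{\ell t})\frac{J_t^2}{n_t}\Big)-\chi\,\frac{1+J_t/n_t}{2n_t}\right].
\]

\begin{theorem}[Bias Expansion]\label{thm:bias}
Consider an admissible sequence with $\log T=O(\log n)$ and $nT/(J^d\tau)\to\infty$. If $d\ge2$, suppose also that $n/(J^d\log n)\to\infty$. Then $V\asymp_\P J^d/(nT)$ and
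\[
\hat\mu(z)-\mu(z)=\mathcal B+V^{1/2}Z_n+O_\P\Big(\frac1{J^2}+\frac1J\sqrt{\frac\tau T}+\frac\chi{J\sqrt n}\Big),\qquad Z_n\dto\N .
\]
\end{theorem}

CCFS derive their mean square expansion, and from it their choices of $J$, with known quantiles. They remark that this affects constants but not rates. Theorem \ref{thm:bias} shows that the rate does change when $d=1$, $\tau=o(T)$ and $J/\sqrt n\to\infty$, because the bias is then $o_\P(1/J)$. Their choice for testing, $J\propto n^{1/2}T^{1/4}$, satisfies the last of these conditions. The next result locates the smallest valid choice.

\begin{corollary}[Single Sorts]\label{cor:single}
Let $d=1$, let $\tau$ be bounded, and let $T\asymp n^B$.
\begin{enumerate}
\item[(a)] If $1/2<B\le3/2$ and $J=\lceil\sqrt{\gamma n\log n}\rceil$, then under either rule the statements of Theorem \ref{thm:main} hold if and only if
\[
\gamma\ge\frac{B-1/2}{4\pi^2v}.
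\]
In that case $\hat\mu(z)-\mu(z)=O_\P(n^{-1/4}T^{-1/2}\log^{1/4}n)$.
\item[(b)] If $3/2<B<4$ and $J\asymp(nT)^{1/5}$, the split rule gives $\hat\mu(z)-\mu(z)=O_\P((nT)^{-2/5})$.
\end{enumerate}
\end{corollary}

Both rates are faster than $(nT)^{-1/3}$, the best rate compatible with a bias of order $1/J$. The rate in (b) is the minimax rate for a twice differentiable regression function with $nT$ observations (Stone, 1980).

In practice, \eqref{eq:damp} can be evaluated at each date from $n_t$, $J_t$ and the sample percentile of $z$. It shows that points in the tails need more portfolios than central ones. It is informative only when the characteristic turns over quickly enough that $n\tau/J^3$ is small. For a nearly permanent characteristic, the undersmoothing condition of CCFS should be kept.

The sawtooth also averages out when the factors move the percentile of $z$, as CCFS illustrate graphically. This works in any dimension. In the next result, probabilities are not conditional on $\mathcal F$.

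\begin{corollary}[Moving Percentiles]\label{cor:moving}
In addition to the conditions of Theorem \ref{thm:bias}, let $u_{\ell t}$ and $f_{\ell t}(z_\ell)$ be adapted to a filtration $\mathcal F_t\subset\mathcal F$. Suppose each measure
$A\mapsto\E[\I\{u_{\ell t}\in A\}/f_{\ell t}(z_\ell)\,|\,\mathcal F_{t-1}]$
has a density with total variation at most $L$ on $\mathbb R$. Then
\[
\hat\mu(z)-\mu(z)=V^{1/2}Z_n+O_\P\big(J^{-2}+J^{-1}\sqrt{\tau/T}+\chi/n\big).
\]
All three $t$-statistics are asymptotically $\N$ if $\Delta\to0$ after its exponential term is deleted.
\end{corollary}

Suppose that $\tau$ is bounded, $d\ge2$ and $T\asymp n^B$. Corollary \ref{cor:moving} permits inference for all $B<4/d$, twice the range allowed by \eqref{eq:ccfs}. In particular it covers double and triple sorts with $T\asymp n$. If $2/(d+2)\le B<4/d$, the choice $J\asymp(nT)^{1/(d+4)}$ gives the minimax rate $(nT)^{-2/(d+4)}$, with no change to the estimator.

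\section{Conclusion}

We have determined exactly when the $t$-statistic from a portfolio sort is asymptotically standard normal over a class of return models. The answer depends on the persistence of the characteristics and on the width of a portfolio relative to the sampling error in its breakpoints. That error reduces bias, so a single sort can often use far fewer portfolios than was known. Our results concern equally weighted portfolios and finitely many evaluation points. Value weights, uniform confidence bands and estimation of $\tau$ are not treated.

\section*{References}
\begin{small}
\begin{description}
\item Arlot, S., and R. Genuer (2014), ``Analysis of Purely Random Forests Bias,'' arXiv:1407.3939.
\item B\"uhlmann, P., and B. Yu (2002), ``Analyzing Bagging,'' \emph{Annals of Statistics}, 30, 927--961.
\item Cattaneo, M. D., R. K. Crump, M. H. Farrell, and Y. Feng (2024), ``On Binscatter,'' \emph{American Economic Review}, 114, 1488--1514.
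\item Cattaneo, M. D., R. K. Crump, M. H. Farrell, and E. Schaumburg (2020), ``Characteristic-Sorted Portfolios: Estimation and Inference,'' \emph{Review of Economics and Statistics}, 102, 531--551; arXiv:1809.03584.
\item Cattaneo, M. D., R. K. Crump, Y. Feng, and W. Wang (2026), ``Beta-Sorted Portfolios,'' arXiv:2208.10974.
\item Cattaneo, M. D., and M. H. Farrell (2013), ``Optimal Convergence Rates, Bahadur Representation, and Asymptotic Normality of Partitioning Estimators,'' \emph{Journal of Econometrics}, 174, 127--143.
\item Cattaneo, M. D., M. H. Farrell, and Y. Feng (2020), ``Large Sample Properties of Partitioning-Based Series Estimators,'' \emph{Annals of Statistics}, 48, 1718--1741.
\item Chang, X., S. Lin, and Y. Wang (2017), ``Divide and Conquer Local Average Regression,'' \emph{Electronic Journal of Statistics}, 11, 1326--1350.
\item Fama, E. F., and J. D. MacBeth (1973), ``Risk, Return, and Equilibrium: Empirical Tests,'' \emph{Journal of Political Economy}, 81, 607--636.
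\item Hall, P., and C. C. Heyde (1980), \emph{Martingale Limit Theory and Its Application}, Academic Press.
\item Mourtada, J., S. Ga\"iffas, and E. Scornet (2020), ``Minimax Optimal Rates for Mondrian Trees and Forests,'' \emph{Annals of Statistics}, 48, 2253--2276.
\item Scott, D. W. (1985), ``Averaged Shifted Histograms: Effective Nonparametric Density Estimators in Several Dimensions,'' \emph{Annals of Statistics}, 13, 1024--1040.
\item Stone, C. J. (1980), ``Optimal Rates of Convergence for Nonparametric Estimators,'' \emph{Annals of Statistics}, 8, 1348--1360.
\item Whittle, P. (1960), ``Bounds for the Moments of Linear and Quadratic Forms in Independent Variables,'' \emph{Theory of Probability and Its Applications}, 5, 302--305.
\item Widrow, B., and I. Koll\'ar (2008), \emph{Quantization Noise}, Cambridge University Press.
\item Witsenhausen, H. S. (1975), ``On Sequences of Pairs of Dependent Random Variables,'' \emph{SIAM Journal on Applied Mathematics}, 28, 100--113.
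\end{description}
\end{small}

\appendix
\section{Appendix: Proofs}

We condition on $\mathcal F$ throughout. The positive results hold along every admissible sequence, hence uniformly, and so survive averaging over $\mathcal F$. Positive constants $c,C$ may depend on $L,\phi,v,d,z$ and on a moment order $p$. Bounds hold for large $n$, uniformly in $t$, and $\|\cdot\|_p$ is the $L^p$ norm.

Put $k=n/J^d\ge2$. Let $N_t$ be the number of assets held, and $D_t$ the diameter of the portfolio, or pair of adjacent portfolios, held. Let $\delta_t^2$ be the average over assets of the squared diameter of the asset's own portfolio. Define
\[
\bar\omega_t=\max_i\omega_{it},\quad Y_t=\sum_i\omega_{it}\varepsilon_{it},\quad W_t=\sum_i\omega_{it}^2\sigma_{it}^2,\quad b_t=\sum_i\omega_{it}(\mu(z_{it})-\mu(z)),
\]
and $\mathcal W=\sum_tW_t$. Note that $\sum_i\omega_{it}^2\le\bar\omega_t$ and $|b_t|\le CD_t$.

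\subsection{Preliminary Lemmas}

\begin{lemma}[Portfolios]\label{lem:geom}
For every $p\ge1$:
\begin{enumerate}
\item[(a)] $\P(D_t>y/J)\le Ce^{-cyn/J}$ for $y\ge C$, and $\|D_t\|_p+\|\delta_t\|_p\le C/J$.
\item[(b)] $\P(N_t=0)\le Ce^{-ck}$, $\|\bar\omega_t\|_p\le C/k$, and $\P(1\le N_t\le Ck)\ge c$. Hence $\E W_t\asymp1/k$.
\item[(c)] If $k\to\infty$, then $\max_tk\,\E|W_t-\E W_t|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every marginal interval holds between $n_t/(3J_t)$ and $2n_t/J_t$ observations.

(a) If a side of the region held is longer than $y/J$, it contains one of the two intervals of length $y/(2J)$ that end at $z_\ell$. That interval then holds at most $4n_t/J_t$ observations, while its expected count is at least $cyn/J$. Chernoff's inequality gives the tail bound, and so the moments of $D_t$. The probability content of any marginal interval is a sum of at most $Cn/J$ uniform spacings, each with $L^p$ norm at most $C/n$. Its length therefore has $L^p$ norm at most $C/J$. Since $\delta_t^2$ is a sum over coordinates of non-random weighted averages of squared lengths, the bound for $\delta_t$ follows.

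(b) For $d=1$ this follows from the counts above. Let $d\ge2$, so that $n/J\ge\max(k,J)$. By Chernoff's inequality, every side of the portfolio has length at least $2c/J$, except with probability $Ce^{-cn/J}$. The portfolio then contains one of the at most $2^d$ cubes of side $c/J$ in $[0,1]^d$ with a vertex at $z$. Each has expected count of order $k$. Thus $N_t\ge ck$ except with probability $Ce^{-ck}$, which gives the first two claims. All the cubes are occupied with probability at least $c$: divide the assets into $2^d$ groups and require each group to hit its own cube. Finally, $\P(D_t>C/J)\to0$ and $\E[N_t\I\{D_t\le C/J\}]\le Ck$, so Markov's inequality gives the third claim.

(c) Take any sequence of dates. Given the characteristics, the $\sigma_{it}^2$ are independent with means $\bar\sigma_t^2(z_{it})$. Hence $kW_t=\bar\sigma_t^2(z)\,k\sum_i\omega_{it}^2+o_\P(1)$. By (b), $kW_t$ is uniformly integrable, so it suffices to show that $k\sum_i\omega_{it}^2$ is within $o_\P(1)$ of a non-random number.

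For $d=1$ we have $1/\sum_i\omega_{it}^2=n_t/J_t+O(1)$ unless two portfolios are held. That event requires the binomial count of assets below $z$ to fall in a set with spacing of order $k$. By unimodality, its probability is $O(k^{-1}+n^{-1/2})$.

For $d\ge2$, with probability approaching one the portfolio is a rectangle $\prod_\ell I_\ell$ inside a fixed cube of side $C/J$ around $z$. Rectangles form a Vapnik--Chervonenkis class. Conditioning on the number of points in the cube, the largest deviation of a rectangle's count from its mean is therefore $O_\P(\sqrt k)$. So $N_t=n_tf_t(z)\prod_\ell|I_\ell|+o_\P(k)$. The same argument in one coordinate gives $J_tf_{\ell t}(z_\ell)|I_\ell|\pto1$. Thus $N_t/k$ is within $o_\P(1)$ of a non-random number bounded away from zero.
\end{proof}

\begin{lemma}[Controls]\label{lem:controls}
There are events $A_t$, determined by $\mathcal D_t$, on which $\hat\beta_t$ is unique and which satisfy $\P(A_t^c)\le Cn^{-p}$ for every $p$. With $\bar x_t=\sum_i\omega_{it}x_{it}$, we can write $\I_{A_t}\bar x_t'(\hat\beta_t-\beta_t)=e_t+a_t$, where $a_t$ is a function of $\mathcal D_t$ and
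\[
\E[e_t|\mathcal G_t]=0,\qquad\E e_t^2\le\frac Cn,\qquad\|a_t\|_2\le\frac C{J^2}+\frac C{J\sqrt n},\qquad|\E a_t|\le\frac C{J^2}.
\]
Moreover, $\E[\I_{A_t}|\hat\beta_t-\beta_t|^2\,|\,\mathcal G_t]\le C(n^{-1}+\delta_t^2)$.
\end{lemma}

\begin{proof}
Drop the index $t$, and let $\E_z$ condition on all characteristics at this date. Let $\mathbf M$ be the projection that removes portfolio means, and let $\mathbf m=(\mu(z_i))_i$. Write the matrix of controls as $\mathbf X=\mathbf H+\boldsymbol\Xi$, where $\mathbf H$ has rows $h(z_i)'$. Put $\hat\Omega=\mathbf X'\mathbf M\mathbf X/n$ and $\bar\Omega=\E_z\hat\Omega$. Since $\sum_i(1-M_{ii})\le J^d\le n/(4L^2)$ and $\Sigma\preceq LI$,
\[
\bar\Omega\succeq\frac1n\sum_iM_{ii}\Sigma(z_i)\succeq\frac1n\sum_i\Sigma(z_i)-\frac I{4L}.
\]
By Hoeffding's inequality, $A^0=\{\bar\Omega\succeq I/(2L)\}$ fails with probability at most $Ce^{-cn}$.

For independent centered $\xi_i$ with bounded moments of order $2p$, Whittle (1960) shows that $\|w'\xi\|_p\le C|w|$ and $\|\xi'Q\xi-\E\xi'Q\xi\|_p\le C(\operatorname{tr}Q'Q)^{1/2}$. Applied conditionally, this gives $\|\hat\Omega-\bar\Omega\|_p\le Cn^{-1/2}$. Let $A=A^0\cap\{|\hat\Omega-\bar\Omega|\le1/(4L)\}$, and define
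\[
e=\I_A\bar x'\hat\Omega^{-1}\mathbf X'\mathbf M\boldsymbol\varepsilon/n,\qquad a=\I_A\bar x'\hat\Omega^{-1}\mathbf X'\mathbf M\mathbf m/n .
\]
We have $\|\bar x\|_p\le C$, $|\hat\Omega^{-1}|\le4L$ on $A$, and $|\mathbf M\mathbf m|^2\le Cn\delta^2$. The claims about $e$ and $\hat\beta$ follow.

Next, $|\mathbf H'\mathbf M\mathbf m|/n\le C\delta^2$, so this part of $a$ is $O(J^{-2})$ in $L^2$. The other part involves $\zeta=\boldsymbol\Xi'\mathbf M\mathbf m/n$, which has $\E_z\zeta=0$ and $\|\zeta\|_p\le C/(J\sqrt n)$. This proves the bound on $\|a\|_2$. On $A^0$ we have $|\I_A\hat\Omega^{-1}-\bar\Omega^{-1}|\le C|\hat\Omega-\bar\Omega|$. Replacing $\I_A\hat\Omega^{-1}$ by $\I_{A^0}\bar\Omega^{-1}$ therefore changes the mean of the $\zeta$ part by $O(1/(nJ))$. On $A^0$,
\[
\big|\E_z[\bar x'\bar\Omega^{-1}\zeta]\big|=\Big|\frac1n\sum_i\omega_i(\mathbf M\mathbf m)_i\operatorname{tr}\big(\bar\Omega^{-1}\Sigma(z_i)\big)\Big|\le\frac{CD}n .
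\]
Since $1/(nJ)\le J^{-2}$, the bound on $\E a$ follows.
\end{proof}

Suppose $\log T=O(\log n)$, or that there are no controls, in which case $e_t=a_t=0$. Then with probability approaching one, $\I_t=\I\{N_t>0\}$ for all $t$, $V=\mathcal W/\hat T^2$, and
\begin{equation}\label{eq:decomp}
\I_t(\hat\mu_t(z)-\mu(z))=Y_t+b_t-e_t-a_t .
\end{equation}

\begin{lemma}[Noise]\label{lem:noise}
Suppose $\log T=O(\log n)$ or $d_x=0$.
\begin{enumerate}
\item[(a)] If $kT/\tau\to\infty$, then $\mathcal W/\E\mathcal W\pto1$, $\hat T/T$ is within $o_\P(1)$ of a non-random number bounded away from zero, and $\sum_tY_t/\sqrt{\mathcal W}\dto\N$.
\item[(b)] Suppose $\mathcal W\ge cT/k$ and $\hat T\ge cT$ with probability approaching one, and $\sum_t\E(b_t^2+a_t^2)=o(T/k)$. Then $\hat V_{\tt FM}/V\pto1$ and $\hat V_{\tt PI}/V\pto1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every subsequence has a further one along which $k\to\infty$ or $T/\tau\to\infty$. In the first case, the first two claims follow from Lemma \ref{lem:geom}(b) and (c). In the second, they follow from Lemma \ref{lem:geom}(b), \eqref{eq:tau} and Chebyshev's inequality. The $Y_t$ are martingale differences with conditional variances $W_t$. By the Marcinkiewicz--Zygmund inequality,
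\[
\E|Y_t|^{2+\phi}\le C\,\E\bar\omega_t^{1+\phi/2}\le Ck^{-1-\phi/2}.
\]
The Lyapunov ratio is thus $O(T^{-\phi/2})$. A martingale difference array that satisfies Lyapunov's condition, and whose conditional variances sum to $1+o_\P(1)$, has a standard normal limit (Hall and Heyde, 1980, Corollary 3.1).

(b) Let $p=1+\phi/2\le2$. Burkholder's inequality bounds the $p$th absolute moments of both $\sum_t(Y_t^2-W_t)$ and $\sum_{t,i}\omega_{it}^2(\varepsilon_{it}^2-\sigma_{it}^2)$ by $CTk^{-p}$. Both sums are therefore $o_\P(T/k)$. Also $\sum_t(b_t-e_t-a_t)^2=o_\P(T/k)$, because $k/n\to0$. By \eqref{eq:decomp},
\[
\sum_t\I_t(\hat\mu_t(z)-\mu(z))^2=\mathcal W+o_\P(T/k),\qquad\hat T(\hat\mu(z)-\mu(z))^2=o_\P(T/k).
\]
The difference of the left sides is $\hat T^2\hat V_{\tt FM}$. For an asset that is held,
\[
|\hat\varepsilon_{it}-\varepsilon_{it}|\le CD_t+|\hat\mu(z)-\mu(z)|+|x_{it}||\hat\beta_t-\beta_t| .
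\]
Lemmas \ref{lem:geom} and \ref{lem:controls} give $\sum_{t,i}\omega_{it}^2(\hat\varepsilon_{it}-\varepsilon_{it})^2=o_\P(T/k)$, which proves the claim for $\hat V_{\tt PI}$.
\end{proof}

The next lemma is the main step.

\begin{lemma}[Bias of a Single Sort]\label{lem:rank}
Sort $n$ independent uniform variables $U_i$ into $J$ portfolios, where $C\le J\le n/2$. Let $u(1-u)\ge v$, and let $\bar U=\sum_i\omega_iU_i$, with the weights for the point $u$. Then
\[
\E\bar U-u=\frac1J\psi\Big(Ju,\,u(1-u)\frac{J^2}n\Big)-\chi\frac{1+J/n}{2n}+O\Big(\frac1{J^2}+\frac\chi{J\sqrt n}\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an exact formula.} Here $k=n/J$. For all integers $j$, put $r_j=\lfloor jk\rfloor$ and $K_j=r_j-r_{j-1}$. Apart from the two extreme ones, portfolio $j$ consists of the ranks $r_{j-1},\dots,r_j-1$. Let $\bar r_j$ be their mean, and set $g(m)=\bar r_j-m$ for $r_{j-1}\le m<r_j$.

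Let $\nu$ be the number of $U_i$ below $u$, and let $q$ be the $\operatorname{Binomial}(n+1,u)$ mass function. Given $\nu=m$, the observations on each side of $u$ are uniform samples. So $\E[U_{(i)}-u|\nu=m]$ equals $(1-u)(i-m)/(n-m+1)$ for $i>m$, and $-u(m+1-i)/(m+1)$ for $i\le m$. Multiplying by $\P(\nu=m)$,
\[
(n+1)\E[(U_{(i)}-u)\I\{\nu=m\}]=\begin{cases}(i-m)\,q(m),&i>m,\\(i-m-1)\,q(m+1),&i\le m.\end{cases}
\]
Fix a rank $i$ in portfolio $j$. The nearest asset below $u$ lies in that portfolio when $r_{j-1}\le\nu\le r_j-1$. Summing over these values gives $\sum_{m=r_{j-1}}^{r_j}(i-m)q(m)$. For the nearest asset above $u$, the corresponding sum is $\sum_{m=r_{j-1}-1}^{r_j-1}(i-m)q(m)$. Average over $i$ and sum over $j$. The extreme portfolios are held with exponentially small probability, so
\begin{equation}\label{eq:exact}
(n+1)(\E\bar U-u)=\sum_mg(m)q(m)+E_\chi+O(e^{-cn}),
\end{equation}
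where
\[
E_1=-\frac12\sum_j(K_j+1)q(r_j),\qquad E_0=\frac14\sum_j(K_j+1)[q(r_{j-1}-1)-q(r_j)].
\]

\emph{Step 2: two facts.} Let $\nabla q(m)=q(m+1)-q(m)$. Unimodality gives the first of the following bounds. Writing $q$ as a convolution of two binomials of nearly equal size then gives the second:
\begin{equation}\label{eq:smooth}
\sum_m|\nabla q(m)|\le Cn^{-1/2},\qquad\sum_m|\nabla^2q(m)|\le Cn^{-1}.
\end{equation}
Next, $K_j$ takes at most two adjacent values, and $\sum_{i\le j}K_i=jk+O(1)$. Any function of two values is affine on them. Hence, for a fixed polynomial $\varphi$ of degree at most three, there is a $\gamma$ not depending on $j$ such that
\begin{equation}\label{eq:balanced}
\sum_{i\le j}\varphi(K_i)=\gamma j+O(k^2).
\end{equation}
Here and below, partial sums start at the origin and are signed for negative arguments.

\emph{Step 3: the terms $E_\chi$.} The sequence with mass $K_j+1$ at each $r_j$ has partial sums $(1+1/k)m+O(k)$. Summation by parts and \eqref{eq:smooth} give
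\[
E_1=-\tfrac12(1+1/k)+O(k/\sqrt n).
\]
Also $E_0=-\frac14\sum_mw(m)\nabla q(m)$, where $w(m)=\sum_j(K_j+1)\I\{r_{j-1}-1\le m\le r_j-1\}$. By \eqref{eq:balanced} with $\varphi(K)=(K+1)^2$, the partial sums of $w$ are linear in $m$ up to $O(k^2)$. Since $\sum_m\nabla q(m)=0$, summation by parts gives $E_0=O(k^2/n)$.

\emph{Step 4: replacing $g$ by a periodic function.} Let $s(y)=k(\frac12-\{y/k\})$, $S_1(y)=\int_0^ys$ and $S_2(y)=\int_0^yS_1$. Define the discrete analogues by $G_1(0)=G_2(0)=0$, $G_1(m+1)-G_1(m)=g(m)$ and $G_2(m)-G_2(m-1)=G_1(m)$. Then
\begin{align*}
G_1(m)&=\tfrac12(m-r_{j-1})(r_j-m)&&\text{on }[r_{j-1},r_j],\\
S_1(y)&=\tfrac12(y-(j-1)k)(jk-y)&&\text{on }[(j-1)k,jk].
\end{align*}
Because $|r_j-jk|<1$, we have $|G_1(m)-S_1(y)|\le Ck$ whenever $|m-y|\le1$. So $G_2-S_2$ has increments $O(k)$. At the points $r_j$,
\[
G_2(r_j)=\sum_{i\le j}\frac{K_i^3-K_i}{12},\qquad S_2(r_j)=\frac{jk^3}{12}+O(k^2).
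\]
By \eqref{eq:balanced}, $G_2(r_j)-S_2(r_j)=\gamma'j+O(k^2)$, and taking $j=1$ shows that $\gamma'=O(k^2)$. Therefore $G_2(m)-S_2(m)=\gamma'm/k+O(k^2)$ for all integers $m$.

The central second difference of $G_2$ at $m$ is $g(m)$. That of $S_2$ is $\E s(m+\xi)$, where $\xi$ has the triangular density on $[-1,1]$. Let $X$ be the sum of $\xi$ and an independent variable with mass function $q$. Summing by parts twice and using \eqref{eq:smooth},
\[
\sum_mg(m)q(m)=\E s(X)+O(k^2/n).
\]

\emph{Step 5: Fourier series.} The Fourier series of $s$ converges boundedly, and $X$ has a density. With $\theta_l=2\pi l/k$,
\[
\E s(X)=\sum_{l\ge1}\frac2{\theta_l}\operatorname{Im}\Phi(\theta_l),\qquad\Phi(\theta)=\alpha(\theta)^{n+1}\frac{\sin^2(\theta/2)}{(\theta/2)^2},\qquad\alpha(\theta)=1-u+ue^{\mathrm i\theta}.
\]
Let $\alpha_0(\theta)=\exp(\mathrm iu\theta-u(1-u)\theta^2/2)$. Replacing $\Phi$ by $\alpha_0^n$ turns the series into $k\psi(Ju,u(1-u)J^2/n)$. To bound the error, note that $|\alpha(\theta)|\le\exp(-2v\sin^2(\theta/2))$.

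For $0<\theta\le\pi$, we have $|\alpha-\alpha_0|\le C\theta^3$ and $\max(|\alpha|,|\alpha_0|)\le e^{-c\theta^2}$. Hence
\[
\theta^{-1}|\Phi-\alpha_0^n|\le C(1+n\theta^2)e^{-cn\theta^2}\le C/(n\theta^2).
\]
For $\theta>\pi$, both $|\Phi|$ and $|\alpha_0|^n$ are at most $C/(n\theta^2)$, because $xe^{-2vnx}\le C/n$. The same bound therefore holds there. The total error is at most $C\sum_l1/(n\theta_l^2)\le Ck^2/n$.

Substitute Steps 3 to 5 into \eqref{eq:exact}, divide by $n+1$, and use $k/n=1/J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bias}}

By Lemmas \ref{lem:geom} and \ref{lem:controls} and by \eqref{eq:tau},
\begin{equation}\label{eq:sum}
\sum_t(b_t-e_t-a_t)=\sum_t\E b_t+O_\P\Big(\sqrt{T/n}+\frac{\sqrt{\tau T}}J+\frac T{J^2}\Big).
\end{equation}
The first remainder is $o_\P(\sqrt{T/k})$. Also $\hat T=T$ with probability approaching one, by Lemma \ref{lem:geom}(b) if $d\ge2$. In view of Lemma \ref{lem:noise}(a), it remains to compute $\E b_t$.

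Let $d=1$, and let $F_t$ be the distribution function of $z_{it}$. The function $\mu\circ F_t^{-1}$ has a Lipschitz derivative, equal to $\mu'(z)/f_t(z)$ at $u_{1t}$. Since $\E D_t^2\le CJ^{-2}$,
\begin{equation}\label{eq:taylor}
\E b_t=\frac{\mu'(z)}{f_t(z)}(\E\bar U-u_{1t})+O(J^{-2}),
\end{equation}
and Lemma \ref{lem:rank} completes the proof.

Let $d\ge2$, so that $1/n\le J^{-2}$. Taylor expansion gives
\[
\E b_t=\sum_\ell\partial_\ell\mu(z)\,\E\sum_i\omega_{it}(z_{it,\ell}-z_\ell)+O(J^{-2}).
\]
Condition on the identities and characteristics of the assets that set a breakpoint, and on the portfolio of every other asset. The other assets are then independent, each with density proportional to $f_t$ on its portfolio. For those that are held, the conditional mean of $z_{it,\ell}$ is $\bar z_\ell+O(D_t^2)$, where $\bar z_\ell$ is the midpoint of side $\ell$.

An asset that sets a breakpoint can be held only if it sets the lower end of one of the $d$ sides. Given all values of that coordinate, any other coordinate of this asset has a bounded density. So the asset lies within $C/J$ of $z$ with probability $O(1/J)$. Also $\P(D_t>C/J)\le Ce^{-cJ}$. These assets therefore contribute $O(J^{-2})$. Since $\P(N_t=0)=O(1/J)$,
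\[
\E\sum_i\omega_{it}(z_{it,\ell}-z_\ell)=\E\bar z_\ell-z_\ell+O(J^{-2}).
\]
Now apply the same conditioning to the single sort on coordinate $\ell$. There the one breakpoint asset that is held contributes $O(1/n)$. So $\E\bar z_\ell-z_\ell$ equals, up to $O(J^{-2})$, the bias of that single sort for the identity function. This is given by \eqref{eq:taylor} and Lemma \ref{lem:rank}. \qed

\subsection{Proof of Theorem \ref{thm:main}: Sufficiency}

Assume (i). Then $T\le J^4\le n^4$ eventually, so \eqref{eq:decomp} and \eqref{eq:sum} apply. We claim that
\begin{equation}\label{eq:meanbound}
|\E b_t|\le C\big(J^{-1}e^{-2\pi^2vJ^2/n}+J^{-2}+\chi/n\big).
\end{equation}
For $d=1$, use \eqref{eq:taylor}, Lemma \ref{lem:rank}, $J_t^2/n_t\ge J^2/n$ and $2/(J\sqrt n)\le J^{-2}+n^{-1}$. For $d\ge2$, use $|\E b_t|\le C/J$ and $J^2\le n$. By \eqref{eq:sum},
\[
\sqrt{k/T}\sum_t(b_t-e_t-a_t)=O_\P(J^{-d/2}+\Delta^{1/2})=o_\P(1).
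\]
Hence $V^{-1/2}(\hat\mu(z)-\mu(z))=\sum_tY_t/\sqrt{\mathcal W}+o_\P(1)$, and Lemma \ref{lem:noise}(a) gives (ii) and the order of $V$. Since $k/J^2\le\Delta\to0$, we have $\sum_t\E(b_t^2+a_t^2)\le CT/J^2=o(T/k)$. Lemma \ref{lem:noise}(b) gives the remaining claims. \qed

\subsection{Proof of Theorem \ref{thm:main}: Necessity}

Write $\Delta=\Delta_1+\Delta_2+\Delta_3$, where
\[
\Delta_1=\frac{kT}{J^4},\qquad\Delta_2=kT\Big(\frac{e^{-4\pi^2vJ^2/n}}{J^2}+\frac\chi{n^2}\Big),\qquad\Delta_3=\frac{k\tau}{J^2}.
\]
If (i) fails, one of the four cases below holds along a subsequence. In each we construct admissible models for which
\[
\mathcal T=V^{-1/2}(\hat\mu(z)-\mu(z))=\sum_t(Y_t+b_t)/\sqrt{\mathcal W}
\]
does not converge to $\N$ and Lemma \ref{lem:noise}(b) applies. Then (ii), (iii) and (iv) all fail.

The models have $n_t=n$, $J_t=J$, no factors and no controls. The errors are $\sigma_{it}\xi_{it}$, where the $\xi_{it}$ are i.i.d.\ $\N$ and independent of all characteristics. Except in Case 4, $\sigma_{it}=1$. Let $u_0<1/2$ solve $u_0(1-u_0)=v$. The coordinates of $z_{it}$ are independent, with densities proportional to $e^{\vartheta_\ell y}$ on $[0,1]$. The $\vartheta_\ell$ are chosen so that each percentile equals a given $u\in[u_0,1/2]$, which is arbitrary unless specified. They stay in a compact set, so Assumption \ref{as:dgp} holds for large $L$. Let $F$ be the distribution function of the first coordinate. In Case $j\le3$, put $\epsilon=\min(1,\Delta_j^{-1/2})$.

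\medskip\noindent\emph{Case 1: $\Delta_1\ge c$.} Draw the characteristics independently over time, and take $\mu(y)=\epsilon|y-z|^2$. The number $N_\eta$ of assets within $\eta/J$ of $z$ has $\E N_\eta^2\le C\eta^dk^2$ for $\eta\le1$. By Lemma \ref{lem:geom}(b), their expected total weight is at most $\E[\bar\omega_tN_\eta]\le C\eta^{d/2}$. The expected weight of all assets is at least $c$. Taking $\eta$ small gives $\E b_t\ge c\epsilon/J^2$. Also $\E b_t^2\le C\epsilon^2/J^4=o(1/k)$.

Lemma \ref{lem:noise} applies with persistence one, and $\sum_t(b_t-\E b_t)=o_\P(\sqrt{T/k})$. So $\mathcal T$ is an asymptotically standard normal variable plus a shift of order $\sqrt{kT}\,\E b_t\ge c$.

\medskip\noindent\emph{Case 2: $\Delta_1\to0$ and $\Delta_2\ge c$.} Draw the characteristics independently over time. Take $\mu(y)=\epsilon F(y_1)$, and choose $u\in[u_0,u_0+1/J]$ with $\{Ju\}=3/4$. Then $\rho=\exp(-2\pi^2u(1-u)J^2/n)$ is of the same order as $\exp(-2\pi^2vJ^2/n)$. The value of $\psi$ in Lemma \ref{lem:rank} is
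\[
-\pi^{-1}(\rho-\rho^9/3+\rho^{25}/5-\cdots)\le-2\rho/(3\pi).
\]
Using $C/(J\sqrt n)\le1/(4n)+C^2/J^2$, we obtain
\[
\E\bar U-u\le-c(\rho/J+\chi/n)+C/J^2 .
\]
If $d=1$, then $\E b_t=\epsilon(\E\bar U-u)$.

If $d\ge2$, the assets whose other coordinates fall in the relevant intervals form an exchangeable random set, independent of the first coordinates. Let $p(K)$ be the probability that this set meets a given set of $K$ assets. The conditional mean of $b_t$ given the first coordinates is $\epsilon p(K)(\bar U-u)$, where $K=n/J+O(1)$ is the size of the first-coordinate group. A given asset is in the random set with probability at most $2/J$. So $p(K)=p_0+O(1/J)$ for a constant $p_0$, and $p_0\ge c$ by Lemma \ref{lem:geom}(b). Hence $\E b_t=\epsilon p_0(\E\bar U-u)+O(\epsilon/J^2)$.

For every $d$, it follows that $\sqrt{kT}\,\E b_t\le-c\epsilon\sqrt{\Delta_2}+C\sqrt{\Delta_1}$, which is negative and bounded away from zero. Moreover $k\E b_t^2\le Ck\epsilon^2/J^2\to0$. Indeed, if $J^2>n$ then $k/J^2\le1/J$, and if $J^2\le n$ then $k\epsilon^2/J^2\le k/(J^2\Delta_2)\le C/T$. We conclude as in Case 1.

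\medskip\noindent\emph{Case 3: $\Delta_1,\Delta_2\to0$ and $\Delta_3\ge c$.} Since $\Delta_2\ge\Delta_3e^{-4\pi^2vJ^2/n}$, we have $J^2/n\to\infty$. So $d=1$, $k/J^2\to0$ and $\mathcal W\asymp T/k$ surely, and Lemma \ref{lem:noise}(b) applies. Redraw the characteristics every $m=\lfloor\tau\rfloor$ dates and hold them fixed in between. The persistence is at most $m$. Take $\mu=\epsilon F$.

As a function of $u$, $\bar U-u$ is piecewise linear with slope $-1$ and at most $2J$ pieces. Its square therefore has integral at least $c/J^2$ over $[u_0,1/2]$. So we can choose $u$ with $\E b_t^2\ge c\epsilon^2/J^2$.

Let $\Gamma=\sqrt{k/T}\sum_tb_t$, and let $m_j$ be the block lengths. The blocks are independent and all $b_t$ have the same law, so
\[
\E\Gamma^2\ge\frac kT\sum_jm_j^2\,\E b_1^2\ge c\epsilon^2\Delta_3\ge c .
\]
By \eqref{eq:meanbound}, $\E\Gamma\to0$. Rosenthal's inequality and $\E b_t^4\le C\epsilon^4/J^4$ then give $\E\Gamma^4\le C$. Hence $\Gamma$ does not tend to zero in probability. Now $\sum_tY_t/\sqrt{\mathcal W}$ is exactly $\N$ and independent of the characteristics. Comparing characteristic functions shows that $\mathcal T\dto\N$ would force $\sum_tb_t/\sqrt{\mathcal W}\pto0$, a contradiction.

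\medskip\noindent\emph{Case 4: $kT/\tau\le C$.} Then $k$ is bounded and $m=\lfloor\min(\tau/2,T/4)\rfloor\asymp T$. Take $\mu=0$. Hold the characteristics fixed on the first $2m$ dates, with weights $\omega_i$, and redraw them at each later date. Let $S_i=m^{-1/2}\sum_{t\le m}\xi_{it}$. Set $\sigma_{it}^2=1+\I\{S_i>0\}$ for $m<t\le2m$, and $\sigma_{it}=1$ otherwise. The persistence is at most $2m\le\tau$. We have
\[
\mathcal W=Q+m\sum_i\omega_i^2\I\{S_i>0\}\le2T,\qquad Q=\sum_{t,i}\omega_{it}^2 .
\]
The event $\mathcal E=\{Q\ge cT,\ \hat T\ge cT\}$ depends only on the characteristics. By Lemma \ref{lem:geom}(b), applied to the independent later dates, $\P(\mathcal E)\to1$. So Lemma \ref{lem:noise}(b) applies, and $\E[\mathcal T^2\I_{\mathcal E}]\le C$.

Given the characteristics and all the $S_i$, the mean of $\mathcal T$ is $\sqrt m\sum_i\omega_iS_i/\sqrt{\mathcal W}$. For $0<y\le2T-m\omega_i^2$,
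\[
\E\frac{S_i}{\sqrt{y+m\omega_i^2\I\{S_i>0\}}}=\frac{(y+m\omega_i^2)^{-1/2}-y^{-1/2}}{\sqrt{2\pi}}\le-\frac{cm\omega_i^2}{T^{3/2}} .
\]
Therefore $\E[\mathcal T\I_{\mathcal E}]\le-c(m/T)^{3/2}\E[\I_{\mathcal E}\sum_i\omega_i^3]$. This is negative and bounded away from zero, because $1\le N_1\le C$ with probability at least $c$. By uniform integrability, $\mathcal T$ cannot converge to $\N$. \qed

\subsection{Proofs of the Corollaries}

\emph{Corollary \ref{cor:hl}.} An asset can be held for both points only if $D_t(z_H)+D_t(z_L)\ge|z_H-z_L|$. By Lemma \ref{lem:geom}, the conditional covariance of $Y_t(z_H)$ and $Y_t(z_L)$ has expectation $O(1/(kJ))$. The proof of Lemma \ref{lem:noise}(a), applied to linear combinations, shows that the two standardized estimators converge jointly to independent standard normals. By the same lemma, $V(z_H)$ and $V(z_L)$ are each asymptotically equivalent to a non-random sequence. The result follows from the consistency of $\hat V$.

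\medskip\noindent\emph{Corollary \ref{cor:single}.} In (a), $\Delta_1$, $\Delta_3$ and $kT/n^2$ all tend to zero, and $kT/\tau\to\infty$. The remaining part of $\Delta$ is of order $n^{B-1/2-4\pi^2v\gamma}(\log n)^{-3/2}$. Now apply Theorem \ref{thm:main}. In (b), $J^2/n$ grows as a power of $n$, so $\mathcal B=o(J^{-2})$. Also $J=o(n)$ and $J^2=o(T)$. Theorem \ref{thm:bias} gives the rate.

\medskip\noindent\emph{Corollary \ref{cor:moving}.} Let $w$ be the density in the statement. The conditional mean, given $\mathcal F_{t-1}$, of the term $\psi(\cdot)/f_{\ell t}(z_\ell)$ in $\mathcal B$ is
\[
\sum_{l\ge1}\frac1{\pi l}\int\sin(2\pi lJ_tu)\,e^{-2\pi^2l^2u(1-u)J_t^2/n_t}\,w(u)\,du .
\]
On $[0,1]$ the exponential is at most one and has variation at most two. Integration by parts bounds the $l$th integral by $C/(lJ)$, so the conditional mean is $O(1/J)$. The deviations from these means are bounded martingale differences. Hence
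\[
\mathcal B=O_\P(J^{-2}+J^{-1}T^{-1/2}+\chi/n),
\]
and Theorem \ref{thm:bias} gives the expansion. Under the stated rate condition the remainder is $o_\P(V^{1/2})$. Also $k/J^2\to0$, so Lemma \ref{lem:noise}(b) applies. \qed

\end{document}
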